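# Estimating Unobserved Bidder Heterogeneity Without Repeated Bidder Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study first-price auctions in which every bidder has his own unknown value distribution and the set of participants changes from auction to auction. We show that these distributions can be estimated nonparametrically at the same rate as if each bidder always met the same rivals. For every participation pattern, including those in which no two bidders meet twice, we determine the minimax risk up to constants. It depends only on how often each bidder participates, and no grouping or ordering of bidders is needed. An optimal estimator makes one pass through the data, solves for one equilibrium per auction, and uses only the two highest bids and the identities of the participants and the winner. It rests on an identity for pairs of equilibria, which yields moment conditions that keep a unique root when pooled over arbitrary sets of rivals.

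## 1. Introduction

Firms that compete in auctions differ in persistent ways that the data do not record. In a first-price auction these differences are hard to measure, because a bid reflects both the bidder's value and the strength of the particular rivals he faces. The standard nonparametric method therefore estimates bid distributions separately for each configuration of participants and inverts the first-order conditions within that configuration.

Real data rarely allow this. Krasnokutskaya, Song and Tang (2022, henceforth KST) show that in California highway procurement most sets of bidders occur only once or twice. They call this the problem of the *sparsely common set of agents*. Their remedy is to assume finitely many ordered types, recover the types by pairwise tests, and estimate the model group by group. In auctions, their consistency theorem requires every pair of bidders to meet many times. It also requires the types to be separated, and they leave uniform results for the second step open.

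In this paper we show that, in the independent private values model, sparse commonality has no cost in rates of convergence. Let bidder $i$ have an unknown value quantile function $Q_i$ of smoothness $s$, and let him take part in $T_i$ auctions. We prove that for **every** participation pattern,

$$\inf_{\hat Q}\ \sup_{Q}\ \mathbf E\sum_{i=1}^n T_i\,\|\hat Q_i-Q_i\|^2\ \asymp\ \sum_{i=1}^n T_i^{1/(2s+1)}, \tag{1.1}$$

where $\|\cdot\|$ is a weighted $L^2$ norm. The constants do not depend on the pattern, the number of bidders or the number of auctions. On average, then, bidder $i$ is estimated at the rate $T_i^{-s/(2s+1)}$, which is the best possible rate even against fixed rivals. Consistency holds once the number of auctions *per bidder* diverges, however slowly. The number of bidders may be arbitrarily large, and no pair of them need meet twice.

The main idea is to compare the outcome of each auction with the equilibrium implied by a trial guess of the participants' distributions. We construct a residual from the highest rival bid and the indicator of losing. Its expectation, summed over the participants, is positively correlated with the error in the guess. This holds at any distance from the truth and in each auction separately, so it survives summation over any pattern of participation.

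The resulting estimator resembles a rating system for chess players. After each auction, it solves the game once at the current estimates and adjusts the participants' quantile functions. It needs no preliminary estimate and no search over a nonconvex criterion. It also gives a uniform risk bound for estimation after a possibly incorrect classification, and confidence sets whose validity does not depend on any group structure.

**Related Literature.** Guerre, Perrigne and Vuong (2000) introduced the inversion method and found the optimal rate for symmetric bidders. Campo, Perrigne and Vuong (2003) and Flambard and Perrigne (2006) extended the method to a small number of observed bidder types; see Athey and Haile (2007) for a survey. Cherapanamjeri, Daskalakis, Ilyas and Zampetakis (2022) allow a different distribution for each bidder and obtain finite-sample bounds from winning bids alone, but the same bidders take part in every auction. Varying sets of rivals have been handled by parametrizing bid distributions, as in Jofre-Bonet and Pesendorfer (2003), or by classification, as in KST. We know of no earlier nonparametric consistency result for bidder-specific distributions when bidder sets do not repeat. Like Gimenes and Guerre (2022), we work with quantile functions.

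The statistical tools come from stochastic approximation. Juditsky and Nemirovski (2019) replace nonconvex likelihoods by monotone variational inequalities in generalized linear models. The telescoping argument for step sizes of order $1/t$ is that of Hazan, Agarwal and Kale (2007), and gradient steps on a growing sieve were studied by Zhang and Simon (2022) and Chen and Klusowski (2024). What is new here is that the auction model admits observable moments to which these tools apply. The way we pair two equilibria is similar in spirit to the uniqueness argument of Lasry and Lions (2007) for mean field games.

**Roadmap.** Section 2 describes the model. Section 3 constructs the moments and establishes global identification. Section 4 presents the estimator, its optimality, and the consequences for latent groups. Section 5 concludes. Section 6 contains the proofs.

## 2. The Model and Examples

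### 2.1 First-Price Auctions with Bidder-Specific Values

There are $n$ risk-neutral bidders and $L$ first-price auctions without binding reserve prices. Auction $\ell$ has a set $S_\ell$ of $m\ge2$ participants, and $T_i=|\{\ell:i\in S_\ell\}|$. The *participation pattern* $(S_1,\dots,S_L)$ is fixed and arbitrary. Bidder $i$'s value in auction $\ell$ is $Q_i(U_{i,\ell})$, where the ranks $U_{i,\ell}$ are independent and uniform on $[0,1]$. Participants know their own values, the set $S_\ell$, and the quantile functions of its members.

Fix known constants $s>1$ and $\Lambda>1$, and let $\bar s=\lceil s\rceil-1$.

**Assumption 2.1.** Each $Q_i$ belongs to the class $\mathcal Q$ of $\bar s$ times differentiable functions on $[0,1]$ such that

$$Q(0)=0,\qquad \Lambda^{-1}\le Q'\le\Lambda,\qquad |Q^{(\bar s)}(u)-Q^{(\bar s)}(u')|\le\Lambda|u-u'|^{s-\bar s}.$$

**Assumption 2.2.** In each auction the participants play a Bayesian Nash equilibrium in which nobody bids above his value. The researcher observes $S_\ell$, the identity of the winner, and the two highest bids.

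The lowest value is common and normalized to zero. The highest values $Q_i(1)$ are unknown and may differ, and the distributions need not be ordered. The class $\mathcal Q$ is convex and compact in $C^1[0,1]$. We measure errors by

$$\|f\|^2=\int_0^1f^2\,d\mu,\qquad d\mu(u)=u^{m-2}(1-u)\,du,$$

with inner product $\langle\cdot,\cdot\rangle$. The weight is proportional to the probability that $u$ is the second highest of $m$ ranks. Throughout, $c$ and $C$ denote positive constants that depend only on $(m,s,\Lambda)$, and $f\asymp g$ means $cg\le f\le Cg$.

Consider one auction, with participants $1,\dots,m$. Let $G_i$ be the distribution function of bidder $i$'s bid $B_i$. The highest rival bid $M_i=\max_{j\ne i}B_j$ has distribution function $H_i=\prod_{j\ne i}G_j$. With a dot for the derivative in the bid $b$, define

$$w_i=\dot H_i/H_i,\qquad \phi_i(b)=b+1/w_i(b),\qquad v_i(b)=Q_i(G_i(b)).$$

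We use the following standard facts (Lebrun, 1999, 2006; Maskin and Riley, 2000). An equilibrium exists, and every equilibrium as in Assumption 2.2 has these properties.

- Bids are continuous and strictly increasing in values, and $G_i$ has support $[0,\bar b_i]$.
- At least two bidders have $\bar b_i=\bar b:=\max_j\bar b_j$. All of them do if the $Q_i(1)$ coincide.
- Each $G_i$ is continuously differentiable on $(0,\bar b]$, apart from possible kinks at the points $\bar b_j$.
- The first-order condition $\phi_i(b)=v_i(b)$ holds for $0<b<\bar b_i$. We call $i$ *active* at such bids.

We also need bounds that are uniform over $\mathcal Q^m$.

**Lemma 2.1.** *The following hold on $(0,\bar b)$, away from kinks.*

*(i) $\phi_i\ge v_i$.*

*(ii) $G_i\asymp b$, $\ w_i\asymp1/b$, $\ \dot H_i\asymp b^{m-2}$ and $\dot G_i\le C$. Moreover, $c\le\bar b_i\le\Lambda$.*

*(iii) As $b\downarrow0$, $\ bw_i\to m-1$ and $Q_i'(0)G_i/b\to m/(m-1)$, uniformly over all profiles in $\mathcal Q^m$ and their equilibria.*

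Part (i) reflects the known monotonicity of $\phi_i$ (see Jin and Lu, 2023). Part (iii) is a uniform version of the description of low bids in Fibich, Gavious and Sela (2002). We prove all three parts in Section 6.

### 2.2 Examples

**Procurement.** Suppose that contractors' costs have a known common upper bound $\bar c$. Subtracting costs and bids from $\bar c$ turns a lowest-price procurement auction into our model. Each contractor has his own cost distribution and his own unknown lowest cost.

**Latent groups.** A group structure as in KST is the special case in which $Q_1,\dots,Q_n$ take $K$ distinct, stochastically ordered forms. Our bounds cover every $K\le n$, and the groups may be arbitrarily small or arbitrarily close.

**Bidders who meet at most once.** Let $m=2$, and let the auctions be the edges of any $T$-regular simple graph on the bidders. Each bid distribution is then sampled exactly once. If $T$ is small relative to $n$, most pairs never meet. The graph may be disconnected, and it may match strong bidders mainly with one another.

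## 3. Identification of the Value Distributions

### 3.1 Two Moment Functions

If the bid distributions of a given set of bidders were known, the first-order conditions would identify their value distributions. When bidder sets do not repeat, we can estimate only averages over a bidder's different auctions. We now construct moments whose averages suffice.

Fix one auction and a trial profile $\tilde Q\in\mathcal Q^m$. A tilde marks the equilibrium objects of the trial profile, which the researcher can compute, and $\tilde b$ is its highest bid. Assumption 2.2 reveals $M_i$ and $1\{B_i<M_i\}$ for every participant.

For a small constant $b_0>0$, define

$$\kappa(b)=\min\{b/b_0,1\}^{m+1},\qquad \omega_i(b)=\frac{\kappa(b)\,\tilde w_i(b)}{\prod_{j}\tilde G_j(b)}.$$

By Lemma 2.1, $\omega_i\asymp1$ on $(0,\tilde b)$ once $b_0$ is fixed. For a bounded measurable function $\psi$ on $[0,1]$, put $\chi=(1-\tilde G_i)\,\psi(\tilde G_i)$. If $M_i<\tilde b$, let

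$$W_i[\psi]=\omega_i(M_i)\,\big(1\{B_i<M_i\}-\tilde G_i(M_i)\big)\,\psi(\tilde G_i(M_i)),$$

$$Y_i[\psi]=\frac{\chi(M_i)}{\tilde w_i(M_i)}-\int_{M_i}^{\tilde b}\chi(b)\,db.$$

Otherwise set both to zero. The moment $W_i$ asks whether bidder $i$ loses as often as the trial equilibrium predicts. The moment $Y_i$ asks whether his trial bids are optimal against the rival bids actually observed. For a large constant $A$, we combine them into

$$Z_i[\psi]=Y_i[\psi]+A\,W_i[\psi].$$

We write $Z_{i,\ell}$ when the auction must be specified. Expectations are taken under the true profile $Q$.

### 3.2 Global Identification from Pooled Moments

**Theorem 3.1.** *Suppose that Assumptions 2.1 and 2.2 hold. There are constants $b_0$ and $A$, depending only on $(m,s,\Lambda)$, such that for all $Q,\tilde Q\in\mathcal Q^m$,*

$$\sum_{i=1}^m\mathbf E\,Z_i[\tilde Q_i-Q_i]\ \ge\ c\sum_{i=1}^m\|\tilde Q_i-Q_i\|^2. \tag{3.1}$$

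*If $\tilde Q=Q$, then $\mathbf EZ_i[\psi]=0$ for every $\psi$. Consequently, for any participation pattern in which every bidder appears, the true profile is the only $\tilde Q\in\mathcal Q^n$ that solves*

$$\sum_{\ell:\,i\in S_\ell}\mathbf E\,Z_{i,\ell}[\psi]=0\quad\text{for all } i \text{ and all } \psi. \tag{3.2}$$

The theorem comes from an exact identity. Let $b_*=\min\{\bar b,\tilde b\}$. On $(0,b_*]$, define

$$r_i=G_i/\tilde G_i,\qquad R_i=\prod_{j\ne i}r_j,\qquad V=1+(m-1)\prod_jr_j-\sum_iR_i.$$

Since $\sum_ir_i\dot R_i$ is the derivative of $(m-1)\prod_jr_j$, we have $\dot V=\sum_i(r_i-1)\dot R_i$. Also,

$$\dot R_i=R_i(w_i-\tilde w_i)=R_iw_i\tilde w_i(\tilde\phi_i-\phi_i).$$

Therefore

$$\dot V=\sum_i\rho_i\,x_i\,(\tilde\phi_i-\phi_i),\qquad\text{where}\quad x_i=G_i-\tilde G_i,\quad\rho_i=\frac{\tilde w_i\,\dot H_i}{\prod_j\tilde G_j}. \tag{3.3}$$

Three features make (3.3) useful. First, $\rho_ix_i$ is a known function times $(G_i-\tilde G_i)\dot H_i$. This expression is linear in each true bid distribution, so a *single* auction provides an unbiased signal of it. That signal is $W_i$.

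Second, for active bidders $\tilde\phi_i-\phi_i$ is the error $\tilde Q_i-Q_i$ at the trial rank, minus a term that has the sign of $x_i$. Third, $V(b_*)\ge0$. Integrating (3.3) thus shows that the signal is aligned with the error, up to a boundary term at zero. The weight $\kappa$ controls that term, and $Y_i$ turns the resulting control of bid distributions into control of value distributions.

## 4. Optimal Estimation of the Value Distributions

### 4.1 The Solve-Update Algorithm

Let $\mathcal S_J$ be the space of functions that are polynomials of degree at most $\bar s$ on each of $J$ equal subintervals of $[0,1]$. Let $\Pi$ be the projection onto the closed convex set $\mathcal Q$ in the norm $\|\cdot\|$. Fix $b_0$ and $A$ as in Theorem 3.1, and a step constant $a>0$.

**Definition 4.1.** The ***Solve-Update Algorithm*** starts every bidder at $\tilde Q_i(u)=u$ and processes the auctions one at a time. For auction $\ell$ it performs two steps.

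***1. The Solve Step.*** Compute the equilibrium of the current estimates $(\tilde Q_i)_{i\in S_\ell}$.

***2. The Update Step.*** For each $i\in S_\ell$, suppose that this is his $t$-th auction and set $J=\lceil t^{1/(2s+1)}\rceil$. With $(\psi_\nu)$ an orthonormal basis of $\mathcal S_J$, let

$$g_i=\sum_\nu Z_{i,\ell}[\psi_\nu]\,\psi_\nu,\qquad\text{and replace }\tilde Q_i\text{ by }\Pi\Big(\tilde Q_i-\frac at\,g_i\Big).$$

The estimator $\hat Q_i$ is the final value of $\tilde Q_i$.

The algorithm uses $L$ equilibrium computations, each for $m$ bidders, and $mL$ convex projections. We treat these operations as exact.

### 4.2 Optimality for Every Participation Pattern

**Theorem 4.1.** *Suppose that Assumptions 2.1 and 2.2 hold. There is a constant $a$, depending only on $(m,s,\Lambda)$, such that the following hold for all $n$, all $L$ and every participation pattern.*

*(i) The Solve-Update Algorithm satisfies*

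$$\sup_{Q\in\mathcal Q^n}\mathbf E\sum_{i=1}^nT_i\|\hat Q_i-Q_i\|^2\le C\sum_{i=1}^nT_i^{1/(2s+1)}.$$

*(ii) Every estimator $\check Q$, even one that observes all bids, satisfies*

$$\sup_{Q\in\mathcal Q^n}\mathbf E\sum_{i=1}^nT_i\|\check Q_i-Q_i\|^2\ge c\sum_{i=1}^nT_i^{1/(2s+1)}.$$

Two patterns with the same counts $T_i$ are therefore equally informative, up to constants. Connectivity of the pattern plays no role.

To compare with the classical rate, let all $T_i$ equal $T$. The usual interpolation inequality for Hölder functions gives the average $L^2$ rate $T^{-(s-1)/(2s+1)}$ for the derivatives $Q_i'$ on inner intervals. If value densities have $R=s-1$ derivatives, the exponent is $R/(2R+3)$. This is the optimal exponent of Guerre, Perrigne and Vuong (2000), who work in the supremum norm with symmetric bidders.

A common auction size is not essential. If sizes vary between $2$ and $m$, run the algorithm separately for each size, and report for each bidder the estimate from the size in which he appears most often. The norm for size $m$ is the weakest, so part (i) continues to hold.

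### 4.3 Two-Step Estimation Using an Estimated Group Structure

A researcher may wish to pool bidders who seem alike. Suppose that participant $i$ in auction $\ell$ has a quantile function $Q_{i,\ell}\in\mathcal Q$ and is given a label $k(i,\ell)$ from a finite set. The participants, their quantile functions and their labels may all depend on earlier auctions.

Run the algorithm with one estimate per label. The counter $t$ now counts the auctions in which the label has appeared. If several participants share a label, their $g_i$ are added. Let $L_k$ be the number of auctions in which label $k$ appears.

**Theorem 4.2.** *In this setting, for any fixed functions $Q_k^*\in\mathcal Q$,*

$$\mathbf E\sum_kL_k\|\hat Q_k-Q_k^*\|^2\le C\,\mathbf E\Big[\sum_kL_k^{1/(2s+1)}+\sum_{\ell=1}^L\sum_{i\in S_\ell}\|Q_{i,\ell}-Q^*_{k(i,\ell)}\|_\infty^2\Big].$$

For example, let $\hat\tau$ be any classification into $K$ groups obtained from an earlier sample. Conditionally on that sample, Theorem 4.2 and concavity give

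$$\mathbf E\sum_{k=1}^K\frac{L_k}{L}\|\hat Q_k-Q_k^*\|^2\le C\Big(\frac KL\Big)^{2s/(2s+1)}+C\sum_{i=1}^n\frac{T_i}{L}\|Q_i-Q^*_{\hat\tau(i)}\|_\infty^2.$$

This bound requires neither separation nor a correct classification. A misclassified bidder costs at most a constant times his share of the data times the square of his distance from the assigned group. Observed covariates can be handled in the same way, by using as labels the pairs of a bidder and a covariate cell.

### 4.4 Confidence Sets and Recovery of Groups

**Corollary 4.1.** *Suppose that Assumptions 2.1 and 2.2 hold.*

*(i) With $C$ as in Theorem 4.1(i), the set*

$$\Big\{Q\in\mathcal Q^n:\ \sum_iT_i\|\hat Q_i-Q_i\|^2\le\frac C\alpha\sum_iT_i^{1/(2s+1)}\Big\}$$

*contains the true profile with probability at least $1-\alpha$, for every true profile and every pattern.*

*(ii) Suppose that every bidder appears at least $T$ times. Select $T$ auctions for each bidder, and run the algorithm on the union of the selected auctions. Then*

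$$\frac1n\sum_i\mathbf E\|\hat Q_i-Q_i\|^2\le CT^{-2s/(2s+1)}.$$

*(iii) In the setting of (ii), declare $i$ and $j$ to be of the same type if $\|\hat Q_i-\hat Q_j\|\le\varrho:=T^{-s/(4s+2)}$. Suppose that distinct types are more than $2\varrho$ apart. Then there is a random set of bidders, of expected size at most $CnT^{-s/(2s+1)}$, outside which all these declarations are correct.*

Thus all but a vanishing share of bidders are grouped correctly as $T\to\infty$, whatever $n$ is. The whole partition, and hence the number of groups, is recovered with probability approaching one if $nT^{-s/(2s+1)}\to0$. Neither conclusion requires any pair of bidders to meet more than once.

## 5. Conclusion

In first-price auctions with independent private values, the number of times each bidder participates determines, up to constants, how well the value distributions can be learned. Repeated bidder sets, repeated pairs and latent groups are all unnecessary. The reason is inequality (3.1), which holds auction by auction and involves only moments that one auction can estimate without bias.

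The results have limits. The risk bounds concern averages over bidders, not the worst bidder. The tuning constants depend on $(m,s,\Lambda)$, and we have not optimized them or studied numerical performance. The uniform statements are nonparametric, and they do not provide root-$L$ inference for finite-dimensional parameters after classification. Binding reserve prices, selective entry and unobserved auction-level heterogeneity lie outside the model.

## 6. Appendix: Mathematical Proofs

**Proof of Lemma 2.1:** *(i)* Equality holds when $i$ is active. When he is not, $w_i=\eta:=\sum_j\dot G_j/G_j$. Consider an interval on which the set $\mathcal A$ of active bidders is constant. There,

$$(|\mathcal A|-1)\,\eta=\sum_{j\in\mathcal A}w_j.$$

For $j\in\mathcal A$ we have $w_j\le\eta$ and $\dot w_j=w_j^2(1-\dot v_j)\le w_j^2$. Hence $\dot\eta\le\eta^2$, so $b+1/\eta$ is nondecreasing on the interval. At a point $\bar b_j<\bar b$, optimality for the highest type of $j$ gives

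$$\eta(\bar b_j+)=w_j(\bar b_j+)\le\frac1{Q_j(1)-\bar b_j}=w_j(\bar b_j-)\le\eta(\bar b_j-).$$

So $b+1/\eta$ is nondecreasing on all of $(0,\bar b)$, and it is at least $Q_i(1)$ just above $\bar b_i$. This proves (i).

*(ii)* Since nobody overbids, $\bar b\le\Lambda$ and $G_j(b)\ge b/\Lambda$. Also $G_j\le\Lambda v_j$. A bidder with value $v$ can earn at least $cv^m$ by bidding $v/2$. Thus

$$(v_i-b)H_i\ge cv_i^m\qquad\text{for }b\le\bar b_i. \tag{6.1}$$

It follows that $H_i\ge cv_i^{m-1}$ for $b\le\bar b_i$, and for larger $b$ by monotonicity. Apply this to the bidder with the largest $v_i(b)$ and use $G_j\le\Lambda v_j$. We obtain $\min_jv_j\ge c\max_jv_j$.

Next let $v_*=\min_jv_j(b)$, and suppose that $v_*\ge(4\Lambda^2+3)b$. Choose $b'<b$ with $\min_jv_j(b')=v_*/2$. On $(b',b)$, part (i) gives $\dot G_j/G_j\le w_i\le1/(v_*/2-b)$ for $i\ne j$. Hence, for every $j$,

$$v_j(b)-v_j(b')\le\frac{\Lambda G_j(b)\,b}{v_*/2-b}<\frac{v_j(b)}2,$$

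which contradicts the choice of $b'$. Therefore $v_j\le Cb$ for all $j$. This gives $G_j\asymp b$ and $\bar b_j\ge c$.

For active $i$, (6.1) and $v_i\ge b$ now give $v_i-b\asymp b$, that is, $w_i\asymp1/b$. At least two bidders are active, so every $j$ has $\dot G_j/G_j\le w_i\le C/b$ for some active $i\ne j$. Thus $\dot G_j\le C$ and $\eta\asymp1/b$, which covers the inactive bidders. Finally, $\dot H_i=w_iH_i\asymp b^{m-2}$.

*(iii)* For $b<c$ all bidders are active. Let

$$\lambda_i=\log(v_i/b),\qquad p_i=\log\big(Q_i'(0)G_i/b\big),\qquad\bar p=\frac1m\sum_ip_i.$$

By (ii), these functions are uniformly bounded. By equicontinuity of the derivatives in $\mathcal Q$, $p_i-\lambda_i\to0$ uniformly. Moreover, $bw_i=1/(e^{\lambda_i}-1)$ decreases in $\lambda_i$ with slope at most $-c$, and it equals $m-1$ at $\lambda_i=p^*:=\log(m/(m-1))$. With $t=\log b$,

$$\frac d{dt}(p_i-p_j)=bw_j-bw_i,\qquad\frac{d\bar p}{dt}=\frac1{m(m-1)}\sum_i\big(bw_i-(m-1)\big).$$

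Fix $\varepsilon\in(0,1)$, and choose $b'$ so that $|p_i-\lambda_i|\le\varepsilon/4$ on $(0,b']$. If $p_i-p_j\ge\varepsilon$ at some $b<b'$, this difference keeps growing at rate at least $c\varepsilon$ until $b'$. Boundedness then forces $\log(b'/b)\le C/\varepsilon$. So below $b''=b'e^{-C/\varepsilon}$ we have $|p_i-\bar p|\le\varepsilon$ and $|\lambda_i-\bar p|\le5\varepsilon/4$.

Suppose that $\bar p\ge p^*+2\varepsilon$ at some $b<b''$. Then $d\bar p/dt\le-c\varepsilon$ there, and both inequalities persist as $t\downarrow-\infty$. This contradicts boundedness. The case $\bar p\le p^*-2\varepsilon$ is symmetric. Hence $p_i$ and $\lambda_i$ converge to $p^*$ uniformly. $\blacksquare$

**Proof of Theorem 3.1:** Integrals with respect to $dH_i$ are over $(0,b_*)$. In addition to the notation of Section 3.2, let

$$\delta_i=\tilde Q_i-Q_i,\qquad d_i=\delta_i(\tilde G_i),\qquad y_i=\phi_i-Q_i(\tilde G_i),\qquad z_i=r_i-1,\qquad\Delta=\tilde b-b_*.$$

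Write $|z|$ for the Euclidean norm of $(z_1,\dots,z_m)$. By Lemma 2.1, $z$ and $V$ are uniformly bounded.

*Step 1: Pointwise inequalities.* We claim that

$$x_i^2\le\Lambda\,x_iy_i,\qquad(1-\tilde G_i)\,y_i^2\le C\,x_iy_i. \tag{6.2}$$

If $G_i<1$, then $y_i=Q_i(G_i)-Q_i(\tilde G_i)$, and both claims follow from the bounds on $Q_i'$. If $G_i=1$, then $x_i=1-\tilde G_i\ge0$, and $x_i/\Lambda\le y_i\le C$ by Lemma 2.1(i) and (ii). This proves (6.2).

Next,

$$\tilde\phi_i-\phi_i=d_i-y_i+\big(\tilde\phi_i-\tilde Q_i(\tilde G_i)\big).$$

The last term is nonnegative. It vanishes unless $\tilde G_i=1$, in which case $x_i\le0$. Hence (3.3) implies

$$\sum_i\rho_ix_id_i\ \ge\ \dot V+D,\qquad\text{where}\quad D:=\sum_i\rho_ix_iy_i. \tag{6.3}$$

By Lemma 2.1, $\rho_i\asymp b^{-3}$ and $|x_i|\asymp b|z_i|$. So (6.2) gives

$$bD\ge c|z|^2. \tag{6.4}$$

*Step 2: The highest bids.* We show that

$$V(b_*)\ge c\Delta^2. \tag{6.5}$$

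If $\tilde b\le\bar b$, then $\Delta=0$ and $r_i(b_*)=G_i(b_*)$. In this case $V(b_*)$ is the probability that at least two bids exceed $b_*$, which is nonnegative.

If $\tilde b>\bar b$, then all $z_i(b_*)\ge0$. Expanding $V$ gives

$$V=\sum_{I\subset\{1,\dots,m\},\ |I|\ge2}(|I|-1)\prod_{i\in I}z_i. \tag{6.6}$$

Thus $V(b_*)\ge\frac12\sum_iz_i\sum_{j\ne i}z_j$. For each $i$, at $b_*$,

$$\sum_{j\ne i}z_j\ge\sum_{j\ne i}\log r_j=-\log\tilde H_i(\bar b)=\int_{\bar b}^{\tilde b}\tilde w_i\,db\ge c\Delta.$$

This proves (6.5).

*Step 3: The lowest bids.* We show that $b_0$ can be chosen, depending only on $(m,s,\Lambda)$, so that

$$\int_0^{b_0}V\,d\kappa\le\frac45\int_0^{b_*}\kappa D\,db. \tag{6.7}$$

By Lemma 2.1(iii), $r_i(b)\to\tilde Q_i'(0)/Q_i'(0)$ uniformly as $b\downarrow0$. For small $b$, we have $\rho_ix_iy_i=z_iR_iw_i\tilde w_iy_i$ and

$$y_i=(1+o(1))\,Q_i'(0)\,\tilde G_i\,z_i=(1+o(1))\,\frac{m}{m-1}\,\frac{b\,z_i}{r_i}.$$

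Hence, uniformly as $b\downarrow0$,

$$bD=(1+o(1))\,m(m-1)\sum_i\frac{R_i}{r_i}\,z_i^2.$$

On the other hand, (6.6) gives $V\le\frac{m-1}2|z|^2+C|z|^3$, and $(m+1)/2\le3m/4$. We can therefore choose constants $\theta>0$ and $b_1>0$, with $b_1$ below the lower bound on highest bids in Lemma 2.1(ii), such that on $(0,b_1]$:

- $|z(b)-z(0+)|\le\theta$;
- $(m+1)V\le\frac45\,bD$ whenever $|z(b)|\le3\theta$.

Take $b_0<b_1$. If $|z(0+)|\le2\theta$, the second property applies throughout $(0,b_0]$. Then (6.7) follows from $d\kappa=(m+1)\kappa\,db/b$.

If $|z(0+)|>2\theta$, then $|z|\ge\theta$ on $(0,b_1]$. By (6.4), the right side of (6.7) is at least $c\theta^2\log(b_1/b_0)$. The left side is at most $\sup|V|\le C$. These constants do not depend on $b_0$, so (6.7) holds once $b_0$ is small. We fix such a $b_0$.

*Step 4: The moment $W_i$.* Since $B_i$ and $M_i$ are independent,

$$\mathbf EW_i[\psi]=\int\omega_i\,x_i\,\psi(\tilde G_i)\,dH_i. \tag{6.8}$$

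Multiply (6.3) by $\kappa$ and integrate by parts, using $\kappa(0)=0$ and $\kappa(b_*)=1$. By (6.5), (6.7) and $\omega_i\asymp1$,

$$\sum_i\mathbf EW_i[\delta_i]\ \ge\ V(b_*)+\frac15\int_0^{b_*}\kappa D\,db\ \ge\ c\Big(\Delta^2+\sum_i\int x_iy_i\,dH_i\Big). \tag{6.9}$$

*Step 5: The moment $Y_i$.* We have $\mathbf E\int1\{M_i<b\}\chi(b)\,db=\int\chi H_i\,db$. Also $H_i\,db=dH_i/w_i$ below $\bar b$, and $H_i=1$ above it. Wherever $\chi\ne0$, $\ 1/\tilde w_i-1/w_i=d_i-y_i$. Hence

$$\mathbf EY_i[\psi]=\int(1-\tilde G_i)(d_i-y_i)\,\psi(\tilde G_i)\,dH_i-\int_{b_*}^{\tilde b}\chi\,db. \tag{6.10}$$

On $[b_*,\tilde b]$ we have $1-\tilde G_i\le C\Delta$, so the last integral is at most $C\|\psi\|_\infty\Delta^2$ in absolute value. Using $(d_i-y_i)d_i\ge(d_i^2-y_i^2)/2$ and (6.2), we obtain

$$\mathbf EY_i[\delta_i]\ge\frac12\int(1-\tilde G_i)\,d_i^2\,dH_i-C\int x_iy_i\,dH_i-C\Delta^2. \tag{6.11}$$

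*Step 6: Conclusion.* Define

$$\mathcal E=\Delta^2+\sum_i\int\big[(1-\tilde G_i)\,d_i^2+x_iy_i\big]\,dH_i.$$

For $A$ large enough, (6.9) and (6.11) give

$$\sum_i\mathbf EZ_i[\delta_i]\ge\mathcal E/2. \tag{6.12}$$

By (6.2), (6.8), (6.10) and the Cauchy–Schwarz inequality,

$$|\mathbf EZ_i[\psi]|\le C\|\psi\|_\infty\sqrt{\mathcal E}. \tag{6.13}$$

Substitute $u=\tilde G_i(b)$ in $\|\delta_i\|^2$. On $(0,b_*)$, Lemma 2.1 gives $\tilde G_i^{m-2}\,d\tilde G_i\le Cb^{m-2}db\le C\,dH_i$. The interval $[b_*,\tilde b]$ contributes at most $C\Delta^2$. Thus

$$\sum_i\|\delta_i\|^2\le C\mathcal E. \tag{6.14}$$

Now (3.1) follows from (6.12) and (6.14).

We have not used uniqueness of equilibrium. Indeed, (6.12) and (6.13) give $\mathcal E\le C\max_i\|\delta_i\|_\infty^2$. So the equilibrium is unique and continuous in the profile, and the algorithm is well defined. In particular, $\tilde Q=Q$ implies $\mathcal E=0$, and hence $\mathbf EZ_i[\psi]=0$.

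Finally, if $\tilde Q$ solves (3.2), take $\psi=\tilde Q_i-Q_i$ for bidder $i$ and sum over $i$. Applying (3.1) to each auction gives $\sum_iT_i\|\tilde Q_i-Q_i\|^2\le0$. $\blacksquare$

Let $P_J$ be the orthogonal projection onto $\mathcal S_J$. By construction, $\langle g_i,f\rangle=Z_i[P_Jf]$.

**Lemma 6.1.** *(i) If $f$ is a difference of two members of $\mathcal Q$, then $\|f-P_Jf\|_\infty\le CJ^{-s}$.*

*(ii) For any true and trial profiles in $\mathcal Q^m$, $\ \mathbf E\|g_i\|^2\le C(J+J^2\sqrt{\mathcal E})$.*

**Proof:** Let $I$ be one of the $J$ subintervals. On the middle third of $I$, the density of $\mu$ is at least $c\,u^{m-2}(1-u+1/J)$ for every $u\in I$. By equivalence of norms on polynomials of degree at most $\bar s$, every $\psi\in\mathcal S_J$ therefore satisfies

$$\sup_I\psi^2\le\frac C{\mu(I)}\int_I\psi^2d\mu,\qquad\psi(u)^2\le\frac{CJ\,\|\psi\|^2}{u^{m-2}(1-u+1/J)}. \tag{6.15}$$

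The projection acts separately on each subinterval, so the first inequality shows that $P_J$ is uniformly bounded in the supremum norm. Part (i) follows by comparing $f$ with its piecewise Taylor polynomial.

For (ii), note that $\|g_i\|$ is the supremum of $Z_i[\psi]$ over $\psi\in\mathcal S_J$ with $\|\psi\|\le1$. For such $\psi$, (6.15) gives $\chi(b)^2\le CJb^{2-m}$. Hence $Y_i[\psi]^2\le CJM_i^{2-m}$, and $\mathbf EM_i^{2-m}\le C$ by Lemma 2.1(ii).

Now condition on $M_i=b<b_*$, and put $u=\tilde G_i(b)$. Then

$$\mathbf E\big[(1\{B_i<b\}-u)^2\big]\le\min\{1,\ 2(1-u)+|x_i(b)|\}.$$

Use the first bound when $u\le1/2$ and the second when $u>1/2$. By (6.15), the conditional expectation of $\sup_\psi W_i[\psi]^2$ is at most $C(Jb^{2-m}+J^2|x_i(b)|)$. Integrating with respect to $dH_i$ and using (6.2) proves (ii). $\blacksquare$

**Proof of Theorem 4.2:** Fix a label $k$. Let $e_t$ be its estimate just before its $t$-th update, minus $Q_k^*$. Let $g^{(t)}$ be the sum of the $g_i$ used in that update. Since $\Pi$ is nonexpansive and fixes $Q_k^*$,

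$$\langle g^{(t)},e_t\rangle\le\frac t{2a}\big(\|e_t\|^2-\|e_{t+1}\|^2\big)+\frac a{2t}\|g^{(t)}\|^2.$$

For a participant $i$ in a given auction, let $t_i$, $J_i$ and $\delta_i^*$ be the current values of $t$, $J$ and $e_t$ for his label. Sum the last inequality over $t$ and $k$. The first terms on the right telescope, and we obtain

$$\frac1{2a}\sum_kL_k\|\hat Q_k-Q_k^*\|^2\le\sum_{\ell}\sum_{i\in S_\ell}\Big[\frac{\|\delta_i^*\|^2}{2a}+\frac{am}{2t_i}\|g_i\|^2-\langle g_i,\delta_i^*\rangle\Big]. \tag{6.16}$$

Fix $\ell$, and let $\mathbf E_\ell$ denote expectation given everything determined before the values in auction $\ell$ are drawn. The trial and true profiles are then fixed. Let $\delta_i$ and $\mathcal E$ be the corresponding quantities from the proof of Theorem 3.1, and let $\epsilon_i=\|Q_{i,\ell}-Q^*_{k(i,\ell)}\|_\infty$.

By Lemma 6.1(i), $\|P_{J_i}\delta_i^*-\delta_i\|_\infty\le CJ_i^{-s}+\epsilon_i$. So (6.12) and (6.13) give

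$$\sum_i\mathbf E_\ell\langle g_i,\delta_i^*\rangle\ge\frac{\mathcal E}2-C\sqrt{\mathcal E}\sum_i(J_i^{-s}+\epsilon_i).$$

By (6.14), $\sum_i\|\delta_i^*\|^2\le C_1\mathcal E+2\sum_i\epsilon_i^2$ for a constant $C_1$. Choose $a=2C_1$. By Lemma 6.1(ii), the conditional expectation of the $\ell$-th term in (6.16) is at most

$$-\frac{\mathcal E}4+C\sqrt{\mathcal E}\sum_i\Big(J_i^{-s}+\epsilon_i+\frac{J_i^2}{t_i}\Big)+C\sum_i\Big(\epsilon_i^2+\frac{J_i}{t_i}\Big).$$

Maximizing over $\mathcal E$ bounds this by

$$C\sum_i\Big(J_i^{-2s}+\frac{J_i^4}{t_i^2}+\frac{J_i}{t_i}+\epsilon_i^2\Big).$$

Since $s>1$, we have $J_i^3\le Ct_i$. Each of the first three terms is therefore at most $Ct_i^{-2s/(2s+1)}$. For each label, $\sum_{t\le L_k}t^{-2s/(2s+1)}\le CL_k^{1/(2s+1)}$, and each $t$ occurs at most $m$ times. Taking expectations in (6.16) completes the proof. $\blacksquare$

**Proof of Theorem 4.1:** Part (i) is Theorem 4.2 with one label per bidder and $Q_i^*=Q_i$.

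For part (ii), the difficulty is that the support of the bids moves with the value distributions, and in a different way in each auction. We use perturbations that move it only to second order.

*Step 1: A family of profiles.* Discard bidders with $T_i=0$, and let $J_i=\lceil T_i^{1/(2s+1)}\rceil$. Let $\psi_0$ be a nonzero smooth function that is supported in $(0,1)$ and orthogonal, under Lebesgue measure, to all polynomials of degree at most $m-2$. For independent uniform signs $\sigma_{ik}$, set

$$Q_i(u)=u+\xi_i(u),\qquad\xi_i(u)=\varepsilon J_i^{-s}\sum_{k=1}^{J_i}\sigma_{ik}\,\psi_0\big(2J_i(u-\tfrac14)-k+1\big).$$

Each $\xi_i$ is supported in $[1/4,3/4]$, and $Q_i\in\mathcal Q$ for small $\varepsilon$. The constants below do not depend on $\varepsilon$ or $\sigma$. Since all $Q_i(1)=1$, all participants are active on $(0,\bar b)$.

*Step 2: Bid densities.* Fix an auction, and let $e=\varepsilon\max_{i\in S_\ell}J_i^{-s}$. Take the trial profile $\tilde Q_i(u)=u$, for which $\tilde b=(m-1)/m$ and $\tilde G_i=b/\tilde b$. By Lemma 2.1(iii), $V(0+)=0$. The functions $d_i$ vanish for $b<\tilde b/4$ and satisfy $|d_i|\le Ce$. Integrating (6.3) without the weight $\kappa$, and using (6.4) and (6.5), we obtain

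$$c\int_0^{b_*}|z|^2\,db\le Ce\int_0^{b_*}|z|\,db.$$

Thus $\zeta:=e+|z|$ satisfies $\int_0^{b_*}\zeta^2\,db\le Ce^2$.

On $(0,b_*)$ we have $|\phi_i-\tilde\phi_i|=|d_i-y_i|\le Cb\zeta$, and hence $|w_i-\tilde w_i|\le C\zeta/b$. Since $\dot G_i/G_i=\frac1{m-1}\sum_jw_j-w_i$ and $\dot H_i=w_iH_i$, it follows that

$$|\dot G_i-1/\tilde b|\le C\zeta,\qquad|\dot H_i-(m-1)G_i^{m-2}\dot G_i|\le C\zeta. \tag{6.17}$$

The second bound uses the fact that its left side is zero in the trial equilibrium.

*Step 3: The highest bid.* In this step, integrals are over $(0,\bar b)$. The first-order condition says that $d(bH_i)=\big(G_i+\xi_i(G_i)\big)\,dH_i$. Also $\sum_iG_i\,dH_i=(m-1)\,d\prod_jG_j$. Integrating and summing over $i$ gives the exact formula

$$m(\bar b-\tilde b)=\sum_i\int\xi_i(G_i)\,dH_i.$$

In particular, $|\bar b-\tilde b|\le Ce$. By the choice of $\psi_0$, $\int\xi_i(G_i)G_i^{m-2}\,dG_i=0$. We may therefore replace $\dot H_i$ in the formula by $\dot H_i-(m-1)G_i^{m-2}\dot G_i$. This function satisfies (6.17) on $(0,b_*)$ and is bounded on $(b_*,\bar b)$. Hence

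$$|\bar b-\tilde b|\le Ce\Big(\int_0^{b_*}\zeta\,db+|\bar b-\tilde b|\Big)\le C_2e^2$$

for a constant $C_2$.

*Step 4: Information.* The uniform distribution on $[0,\tilde b+C_2e^2]$ does not depend on $\sigma$, and its support contains every bid in the auction. By Steps 2 and 3, each bid distribution has chi-square divergence at most $Ce^2$ from it. The same bound holds for the Kullback–Leibler divergence.

Bids are independent given $\sigma$. Mutual information is at most the average divergence from any fixed reference distribution. With $N=\sum_iJ_i$, we conclude that

$$I(\sigma;\text{all bids})\le C\varepsilon^2\sum_\ell\sum_{i\in S_\ell}J_i^{-2s}=C\varepsilon^2\sum_iT_iJ_i^{-2s}\le C\varepsilon^2N.$$

Given $\check Q$, estimate $\sigma_{ik}$ by the sign whose version of $Q_i$ is closer to $\check Q_i$ on the corresponding subinterval. Let $\bar\pi$ be the error probability, averaged over the $N$ signs. By independence of the signs and Fano's inequality for each sign,

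$$I(\sigma;\text{all bids})\ge N\big(\log2-h(\bar\pi)\big),$$

where $h$ is the binary entropy function. So $\bar\pi\ge1/4$ for a sufficiently small constant $\varepsilon$.

Each wrong sign contributes at least $c\varepsilon^2T_iJ_i^{-2s-1}\ge c\varepsilon^2$ to the loss, and the subintervals are disjoint. The average risk over $\sigma$ is therefore at least $c\varepsilon^2N$, which proves (ii). $\blacksquare$

**Proof of Corollary 4.1:** Part (i) is Markov's inequality.

For (ii), let $T_i'$ be the counts in the selected auctions. Then $T_i'\ge T$ and $\sum_iT_i'\le mnT$. By Theorem 4.1(i) and concavity,

$$T\sum_i\mathbf E\|\hat Q_i-Q_i\|^2\le Cn(mT)^{1/(2s+1)}.$$

For (iii), the triangle inequality shows that all declarations are correct among bidders with $\|\hat Q_i-Q_i\|\le\varrho/2$. By (ii) and Markov's inequality, the expected number of other bidders is at most $CnT^{-2s/(2s+1)}/\varrho^2=CnT^{-s/(2s+1)}$. $\blacksquare$
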